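\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\hat{\mathcal{X}}}
\newcommand{\blk}{\boxed{{\bullet}\,{\bullet}\,{\bullet}}\,}
\newcommand{\idle}{{\circ}\,}

\title{A Short Proof of the Rate Distortion Theorem with Feed-Forward for Stationary and Ergodic Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naiss and Permuter proved that when a stationary and ergodic source is fed forward to the decoder, each of the rates
\[
R_n(D)=\frac1n\min I(\hat X^n\to X^n)
\]
is achievable at distortion $D$, and that these rates converge to the rate distortion function. We give a short proof of both statements. The test channel is applied to blocks whose alignment is redrawn at random at long intervals. For every individual source sequence, the resulting rate and distortion are then bounded by sliding-window averages, and one application of the ergodic theorem finishes the achievability proof. Ergodicity in blocks, ergodic modes, ergodicity of a joint process and sub-additivity are not needed.
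\end{abstract}

\section{Introduction}\label{SecIntro}

Shannon \cite{Shannon} expressed the rate distortion function of a memoryless source as a minimum of mutual information. For a source with memory, it is natural to treat $n$ letters as one and repeat his argument. The obstacle is that the sequence of non-overlapping $n$-blocks of an ergodic source need not be ergodic, so averages over these blocks need not converge to their expectations. Gallager \cite[Sec.~9.8]{Gal} overcame this by splitting the source into \emph{ergodic modes}, building a code for each mode, and joining the codes with idle letters between them; see also Berger \cite{Berger}. Other treatments of ergodic sources go through process definitions of the distortion rate function \cite{GNOm} or through sliding-block codes \cite{GNOr}.

In source coding with feed-forward, the decoder also sees the past source letters. Weissman and Merhav \cite{WM} studied this model as a prediction problem. Venkataramanan and Pradhan \cite{VP} used random code trees to find its rate distortion function for a general source. Their formula is an infimum, over processes, of a limit superior in probability. To deduce a bound of finite order from it, one must still construct a process whose information density and distortion concentrate, and there the same obstacle appears.

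Naiss and Permuter \cite[Theorems 1 and 2]{NP} obtained such bounds in terms of Massey's directed information \cite{Massey},
\[
I(\hat X^n\to X^n)=\sum_{i=1}^n I(\hat X^i;X_i|X^{i-1}).
\]
They showed that its normalized minimum $R_n(D)$ is achievable for every $n$ and tends to the rate distortion function. Their proof follows Gallager's. It first treats sources that are ergodic in blocks, using the fact that such a source and the output of a memoryless channel are jointly ergodic. It then invokes the decomposition into modes, compares the directed information of the modes with that of the source, and concatenates the codebooks of the modes cyclically. A sub-additivity argument gives the existence of the limit. The same paper develops two methods for computing $R_n(D)$, which we do not revisit.

Our contribution is a proof of this coding theorem that needs none of those steps. We cut time into long segments and shift the blocks in each segment by an independent uniform offset. This has two effects. First, no position starts a block with probability above $1/n$, so expected sums over blocks are bounded by sums over \emph{all} windows, to which the ordinary ergodic theorem applies. Second, the segments are independent once the source sequence is fixed, so Chebyshev's inequality controls the distortion. A single codebook of independent, identically distributed trees then suffices.

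The ingredients have precedents. Random code trees come from \cite{VP}, and trees assembled from the causally conditioned law of order $n$ are used in \cite{NP}. Changing the alignment by idle letters is Gallager's idea, and random starts and random spacers are standard means of making block processes stationary and mixing \cite{Shields}. Analyzing a random code one source sequence at a time, through the probability of a distortion ball, is also well established; see Kontoyiannis and Zhang \cite{KZ} and Merhav \cite{Merhav}. We bound that probability by the usual data processing inequality of hypothesis testing. What we add is the observation that independent offsets make this bound a sliding-window sum, which removes the need for any structure theory of the source.

Section \ref{SecProb} fixes the model and states the two theorems. Section \ref{SecAch} proves achievability, and Section \ref{SecOp} identifies the limit. Section \ref{SecExt} treats other delays and countable alphabets.

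\section{Problem Statement and Main Results}\label{SecProb}

Let $X=\{X_i\}_{i\in\mathbb Z}$ be a stationary and ergodic source. The source alphabet $\cX$ and the reconstruction alphabet $\cY$ are finite. We write $x_i^j=(x_i,\dots,x_j)$ and $x^j=x_1^j$, and a plain $x$ denotes an entire source sequence. Logarithms are to base 2, $H_b$ is the binary entropy, and $\KL(P,Q)=\sum P\log(P/Q)$. As in \cite{NP}, the distortion may have a finite memory $m\ge0$:
\[
d(x,\hat x^n)=\frac1n\sum_{i=1}^n\rho(x_{i-m}^i,\hat x_i).
\]
We scale it so that $0\le\rho\le1$. The terms with $i\le m$ involve letters before time 1. These letters belong to the stationary source, as in the stock market example of \cite{NP}, and are not given to the encoder or the decoder.

\begin{definition}[Code]
A \emph{code tree} of length $L$ is a list of maps $\tau_i:\cX^{i-1}\to\cY$, $1\le i\le L$. Its output on $x$ is the word with letters $\hat x_i=\tau_i(x^{i-1})$. A feed-forward code of length $L$ and rate $R$ consists of $M\le2^{LR}$ code trees and an encoder $f:\cX^L\to\{1,\dots,M\}$. The reconstruction $\hat X^L$ is the output on $X$ of tree number $f(X^L)$.
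\end{definition}

\begin{definition}[Rate distortion function]
The rate $R$ is \emph{achievable} at distortion $D$ if there are codes of rate $R$, one for each length $L$, with $\limsup_{L\to\infty}\E\,d(X,\hat X^L)\le D$. The infimum of these rates is denoted by $R(D)$.
\end{definition}

A \emph{test channel} of order $n$ is a conditional distribution $W(\hat x^n|x^n)$, used to draw $\hat X^n$ from $X^n$ alone. It is \emph{feasible} if $\E\,d(X,\hat X^n)\le D$. Put
\[
R_n(D)=\frac1n\min_{W\text{ feasible}}I(\hat X^n\to X^n),\qquad R^{(I)}(D)=\lim_{n\to\infty}R_n(D).
\]
Thus $R_n(D)$ is defined whenever a feasible test channel of order $n$ exists. The following are Theorems 1 and 2 of \cite{NP}.

\begin{theorem}[Achievability of $R_n(D)$]\label{ThAch}
For every $n$ and $D$ for which $R_n(D)$ is defined, the rate $R_n(D)$ is achievable at distortion $D$.
\end{theorem}

\begin{theorem}[Rate distortion with feed-forward]\label{ThOp}
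For every $D$ for which $R_n(D)$ is defined for all large $n$, the limit $R^{(I)}(D)$ exists, and
\[
R(D)=R^{(I)}(D)=\inf_nR_n(D).
\]
\end{theorem}

The condition on $D$ only ensures that there is a sequence whose limit can be taken. The Appendix lists the values of $D$ that satisfy it.

Besides Chebyshev's inequality and elementary properties of entropy and divergence \cite[Ch.~2]{CT}, we use only Birkhoff's ergodic theorem \cite{Shields}: if $\E|\phi(X^n)|<\infty$, then
\begin{equation}\label{Birk}
\frac1L\sum_{t=0}^{L-1}\phi(X_{t+1}^{t+n})\longrightarrow\E\,\phi(X^n)\qquad\text{almost surely.}
\end{equation}

\section{Achievability Proof (Theorem \ref{ThAch})}\label{SecAch}

Fix a test channel $W$ that attains $R_n(D)$, and let $p$ denote the resulting law of $(X^n,\hat X^n)$. Let
\[
q(\hat x^n\|x^{n-1})=\prod_{i=1}^np(\hat x_i|\hat x^{i-1},x^{i-1})
\]
be the causally conditioned distribution, where a factor is taken to be an arbitrary distribution if its condition has probability zero. The chain rule gives $p(x^n)W(\hat x^n|x^n)=q(\hat x^n\|x^{n-1})\prod_ip(x_i|x^{i-1},\hat x^i)$, and hence
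\begin{equation}\label{DI}
I(\hat X^n\to X^n)=\E\log\frac{W(\hat X^n|X^n)}{q(\hat X^n\|X^{n-1})}.
\end{equation}
To the window $t+1,\dots,t+n$ of a source sequence $x$ we assign a rate cost and a distortion cost,
\begin{align*}
a_t(x)&=\KL\big(W(\cdot|x_{t+1}^{t+n}),\,q(\cdot\|x_{t+1}^{t+n-1})\big),\\
b_t(x)&=\sum_{\hat x^n}W(\hat x^n|x_{t+1}^{t+n})\sum_{i=1}^n\rho(x_{t+i-m}^{t+i},\hat x_i).
\end{align*}
Both are nonnegative. By stationarity and (\ref{DI}),
\begin{equation}\label{means}
\E\,a_t(X)=nR_n(D),\qquad\E\,b_t(X)\le nD.
\end{equation}

Let $L$ be large and put $N=n\lceil\sqrt L\,\rceil$. Cut the positions $1,\dots,L$ into $\lfloor L/N\rfloor$ consecutive \emph{segments} of length $N$, followed by a remainder. A \emph{random parsing} is drawn as follows (Fig.~\ref{FigParse}). Independently in each segment, choose an offset $\theta$ uniformly from $\{0,\dots,n-1\}$, skip $\theta$ positions, and lay down $N/n-1$ consecutive \emph{blocks} of length $n$. Positions that lie in no block are \emph{idle}.

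\begin{figure}[h]
\[
\underbrace{\idle\blk\blk\blk\idle\idle}_{\theta=1}\ \Big|\ 
\underbrace{\blk\blk\blk\idle\idle\idle}_{\theta=0}\ \Big|\ 
\underbrace{\idle\idle\blk\blk\blk\idle}_{\theta=2}
\]
\caption{Three segments of a parsing, drawn schematically for $n=3$. Open circles are idle positions.}
\label{FigParse}
\end{figure}

Each segment has $n$ idle positions, so there are at most $nL/N+N\le2N$ in all. Let $S$ be the set of $t$ such that $t+1,\dots,t+n$ is a block. If $t\in S$, then the segment containing $t+1$ has offset $t\bmod n$. Therefore
\begin{equation}\label{key}
\Pr(t\in S)\le\frac1n\qquad\text{for every }t.
\end{equation}

Fix $R>R_n(D)$. The code is the following.
\begin{itemize}
\item \underline{Code design.} Draw a random parsing and independent variables $\xi_1,\dots,\xi_L$, uniform on $[0,1]$. At idle positions output a fixed letter. In the block that starts at $t+1$, generate a word from $q(\cdot\|x_{t+1}^{t+n-1})$ one letter at a time, using $\xi_i$ to sample the letter at position $i$. That letter depends on the source only through $x^{i-1}$, so each realization of $(S,\xi^L)$ is a code tree. The codebook consists of $M=\lfloor2^{LR}\rfloor$ such trees, each with its own parsing, drawn independently of each other and of the source.
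\item \underline{Encoder.} Send the index of a tree whose output minimizes $\sum_{i=m+1}^L\rho(x_{i-m}^i,\hat x_i)$. This requires only $x^L$, and the distortion of the chosen tree is within $m/L$ of the smallest in the codebook.
\item \underline{Decoder.} Follow the indicated tree along the letters that are fed forward.
\end{itemize}

Let $Q_x$ be the law of the output of one random tree on $x$. Given $S$, the blocks of this output are independent, with laws $q(\cdot\|x_{t+1}^{t+n-1})$, $t\in S$. Let $P_x$ be the law obtained in the same way when these block laws are replaced by $W(\cdot|x_{t+1}^{t+n})$. Write $\mu(x)$ for the mean of $d(x,\cdot)$ under $P_x$, and set
\[
\eta=(N/L)^{1/3},\qquad B_x=\{\hat x^L:\ d(x,\hat x^L)\le\mu(x)+\eta\}.
\]
Note that $\eta\to0$ as $L\to\infty$. We take $L$ large enough that $\eta<1$.

\begin{lemma}\label{LemBall}
For every source sequence $x$,
\begin{align}
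\mu(x)&\le\frac1{nL}\sum_{t=0}^{L-1}b_t(x)+\frac{2N}L,\label{dist}\\
(1-\eta)\log\frac1{Q_x(B_x)}&\le1+\frac1n\sum_{t=0}^{L-1}a_t(x).\label{ball}
\end{align}
\end{lemma}

\begin{IEEEproof}
Given $S$, the blocks contribute $\sum_{t\in S}b_t(x)$ to the mean of $L\,d(x,\cdot)$, and the idle positions contribute at most $2N$. Averaging over $S$ and using (\ref{key}) gives (\ref{dist}).

Under $P_x$ the segments are independent, and the remainder is deterministic. Each of the at most $L/N$ segments adds to $d(x,\cdot)$ a term in $[0,N/L]$. The variance of $d(x,\cdot)$ is thus at most $N/L=\eta^3$, and Chebyshev's inequality gives $P_x(B_x)\ge1-\eta$. Consequently,
\begin{align*}
\frac1n\sum_{t=0}^{L-1}a_t(x)
&\stackrel{(a)}{\ge}\E_S\sum_{t\in S}a_t(x)\\
&\stackrel{(b)}{\ge}\KL(P_x,Q_x)\\
&\stackrel{(c)}{\ge}P_x(B_x)\log\frac{P_x(B_x)}{Q_x(B_x)}+P_x(B_x^c)\log\frac{P_x(B_x^c)}{Q_x(B_x^c)}\\
&\stackrel{(d)}{\ge}(1-\eta)\log\frac1{Q_x(B_x)}-1.
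\end{align*}
Here (a) is (\ref{key}). For (b), the two laws given $S$ are products over the blocks, with divergence $\sum_{t\in S}a_t(x)$, and divergence is jointly convex. Step (c) is the log-sum inequality. Step (d) uses $H_b\le1$, $Q_x(B_x^c)\le1$ and $P_x(B_x)\ge1-\eta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{ThAch}]
Given $X=x$, the probability that no tree in the codebook has its output in $B_x$ is $(1-Q_x(B_x))^M\le e^{-MQ_x(B_x)}$. Averaging over the source and the codebook, we get
\begin{equation}\label{total}
\E\,d(X,\hat X^L)\le\E\,\mu(X)+\eta+\frac mL+\E\,e^{-MQ_X(B_X)}.
\end{equation}
By (\ref{means}) and (\ref{dist}), $\E\,\mu(X)\le D+2N/L$. By (\ref{means}), (\ref{ball}) and the ergodic theorem (\ref{Birk}),
\[
\limsup_{L\to\infty}\frac1L\log\frac1{Q_X(B_X)}\le R_n(D)<R\qquad\text{almost surely.}
\]
Hence $MQ_X(B_X)\to\infty$ almost surely, and the last term of (\ref{total}) tends to zero by bounded convergence. The right side of (\ref{total}) is therefore at most $D+o(1)$. For each $L$ some codebook is no worse than the average, so every $R>R_n(D)$ is achievable.

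It remains to reach the rate $r=R_n(D)$ itself. If $r>0$, use a code of rate $R>r$ on the first $\lfloor Lr/R\rfloor$ letters and output a fixed letter afterwards. This code has rate $r$ and distortion at most $D+1-r/R+o(1)$. Since $R$ may be arbitrarily close to $r$, the best codes of rate $r$ have distortion at most $D+o(1)$. If $r=0$, then $a_t(X)=0$ almost surely for every $t$, so $Q_X=P_X$ almost surely. A single random tree then has average distortion $\E\,\mu(X)\le D+o(1)$.
\end{IEEEproof}

\section{Proof that $R(D)=R^{(I)}(D)$ (Theorem \ref{ThOp})}\label{SecOp}

The converse rests on the standard inequality used in \cite{VP,NP}. If each $\hat X_i$ is a function of $X^{i-1}$ and a discrete random variable $U$, then
\begin{equation}\label{conv}
I(\hat X^L\to X^L)\le\sum_{i=1}^LI(U;X_i|X^{i-1})=I(U;X^L)\le H(U).
\end{equation}
A code whose distortion is slightly above $D$ is not a feasible test channel. We correct a few of its letters to make it one, in a way that also works at the smallest possible distortion.

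\begin{lemma}[Converse]\label{LemConv}
Let $D$ be as in Theorem \ref{ThOp}. If $R$ is achievable at distortion $D$, then $\limsup_LR_L(D)\le R$.
\end{lemma}

\begin{IEEEproof}
Take codes of rate $R$ with message $T=f(X^L)$, output $\hat X^L$ and expected distortion $D+\epsilon_L$, where $\limsup_L\epsilon_L\le0$. If $\epsilon_L\le0$, the code is a feasible test channel, and (\ref{conv}) with $U=T$ gives $R_L(D)\le R$.

Suppose that $L$ is large and $\epsilon_L>0$. Call position $i$ \emph{bad} if $\hat X_i$ does not minimize $\ell_i(y)=\E[\rho(X_{i-m}^i,y)|X^L]$ over $y\in\cY$. Replacing all bad letters by minimizers lowers the expected distortion by some amount $\Delta$, to the least value that a test channel of order $L$ can have. That value is at most $D$, so $\Delta\ge\epsilon_L$. Toss one independent coin, and make the replacement with probability $\epsilon_L/\Delta$. The result $\tilde X^L$ is the output of a test channel with expected distortion exactly $D$.

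Choose $c>0$ such that distinct values of $\rho$ differ by at least $c$. For $i>m$ we have $\ell_i(y)=\rho(X_{i-m}^i,y)$, so replacing a bad letter there gains at least $c$. The expected number of bad positions is thus at most $m+L\Delta/c$. The expected fraction $\beta_L$ of changed positions is then at most $m/L+\epsilon_L/c$, which tends to zero.

Let $V_i=\tilde X_i$ if position $i$ was changed, and let $V_i$ be a blank otherwise. Then $\tilde X_i$ is a function of $X^{i-1}$ and $U=(T,V^L)$. By (\ref{conv}) and the concavity of $H_b$,
\[
R_L(D)\le\frac1L\Big(H(T)+\sum_{i=1}^LH(V_i)\Big)\le R+H_b(\beta_L)+\beta_L\log|\cY|=R+o(1).
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{ThOp}]
Lemma \ref{LemConv} and Theorem \ref{ThAch} give, in turn, the first two inequalities in
\[
\limsup_{n\to\infty}R_n(D)\le R(D)\le\inf_nR_n(D)\le\liminf_{n\to\infty}R_n(D).
\]
All four quantities are therefore equal.
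\end{IEEEproof}

\section{Extensions}\label{SecExt}

The proof carries over to two variants of the model.
\begin{itemize}
\item[(1)] \textit{General delay $s\ge1$.} Let the decoder see $X^{i-s}$ at time $i$. Define $R_n(D)$ through the right side of (\ref{DI}), with $q(\hat x^n\|x^{n-s})=\prod_ip(\hat x_i|\hat x^{i-1},x^{i-s})$ in the denominator. Section \ref{SecAch} applies with this $q$. In place of (\ref{conv}), that right side is at most
\[
\sum_{i=1}^LH(\hat X_i|\hat X^{i-1},X^{i-s})=\sum_{i=1}^LI(U;\hat X_i|\hat X^{i-1},X^{i-s})\le I(U;\hat X^L,X^L)\le H(U),
\]
because the terms of the middle sum are among those of a chain rule expansion of $I(U;\hat X^L,X^L)$. So both theorems hold for every delay. The case $s=\infty$ is the classical theorem for ergodic sources with bounded distortion.

\item[(2)] \textit{Countable alphabets.} Keep $0\le\rho\le1$, and define $R_n(D)$ as an infimum. Section \ref{SecAch} applies to any feasible $W$ with finite directed information, and shows that $\frac1nI(\hat X^n\to X^n)$ is achievable. Theorem \ref{ThOp} holds for every $D>\E\inf_y\rho(X_{-m}^0,y)$. To see this, choose a finite $\mathcal Y\subset\cY$ with $\E\min_{y\in\mathcal Y}\rho(X_{-m}^0,y)<D$. In Lemma \ref{LemConv}, with probability $\alpha_L$, replace the entire output by the minimizers of the $\ell_i$ over $\mathcal Y$. For large $L$, some $\alpha_L=O(\epsilon_L)$ makes the result feasible. The coin and the replacement word add at most $1+\alpha_LL\log|\mathcal Y|=o(L)$ to $H(U)$.
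\end{itemize}

\section{Conclusions}

Achievability with feed-forward reduces to Lemma \ref{LemBall}, an elementary estimate that holds for every source sequence. Random offsets express both the rate and the distortion through sliding windows. Stationarity then gives their means, and ergodicity is used once, to show that the rate concentrates. The convergence of $R_n(D)$ follows from achievability and the converse, with no separate argument.

\appendix[The range of $D$]

For finite alphabets, let $D_0=\E\min_y\rho(X_{-m}^0,y)$. Every reconstruction letter has expected distortion at least $D_0$, and for $i>m$ a function of $X_{i-m}^i$ attains this value.
\begin{itemize}
\item If $D>D_0$, then $R_n(D)$ is defined as soon as $m/n\le D-D_0$, and Theorem \ref{ThOp} applies.
\item If $D<D_0$, no test channel is feasible and no rate is achievable. Both sides of Theorem \ref{ThOp} are $+\infty$ under the usual convention.
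\item If $D=D_0$ and a feasible test channel of some order $n$ exists, as it always does when $m=0$, then one exists for every order $L\ge n+m$. For $i\le m$, apply the given channel to $X_i^{i+n-1}$ and keep its first output letter, whose expected distortion must be $D_0$. For $i>m$, use a minimizing letter. Theorem \ref{ThOp} applies again.
\end{itemize}
In the only remaining case, $D=D_0$ and none of the minima $R_n(D)$ is defined, so neither is $R^{(I)}(D)$. This happens, for example, for independent fair bits with $\rho(x_{i-1}^i,\hat x_i)=\mathbf 1\{\hat x_i\ne x_{i-1}\}$ and $D=0$.

\end{document}
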